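\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eP}{\epsilon_P}
\newcommand{\Br}{{\rm Br}}
\newcommand{\ips}{~{\rm ps}^{-1}}

\begin{document}

\title{A lifetime bound on $B_c\to\tau\nu$ without the charm-quark expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Limits on $B_c\to\tau\nu$ from the $B_c$ lifetime rest on an operator product
expansion for the decay of the charm quark, whose uncertainty has relaxed the
accepted limit from 30\% to 60\%. We derive a limit that does not use this
expansion. The charm-decay width is bounded from below using lattice form
factors, the measured $B_c\to B_s\pi$ rate, and an inequality between
color-favored and color-suppressed amplitudes from which the leading
nonfactorizable matrix element drops out. We find $\Br(B_c\to\tau\nu)<49\%$ at
95\% CL, with allowances for $1/N_c^2$ corrections and for the breaking of
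flavor and spin symmetry. If the nonfactorizable term is also assumed to be the
same in all channels, the limit becomes 38\% at 95\% CL (28\% at $1\sigma$), and
the exclusive modes can account for the measured lifetime. We show that the
resulting ceiling on scalar contributions to $R_{D^*}$ holds for any number of
additional neutrinos of any mass.
\end{abstract}

\maketitle

\section{Introduction}

The ratios $R_{D^{(*)}}=\Gamma(B\to D^{(*)}\tau\nu)/\Gamma(B\to D^{(*)}\ell\nu)$
have been measured above their Standard Model (SM) values for more than a
decade. The averages $R_D=0.358(24)$ and $R_{D^*}=0.281(11)$ are to be compared
with the predictions $0.296(4)$ and $0.254(5)$~\cite{HFLAV}, although recent
preliminary results reduce the tension~\cite{Shi}. Charged Higgs bosons and some
leptoquarks contribute to these decays through the scalar terms of
\begin{equation}
{\cal L}_{\rm eff}=-\frac{4G_FV_{cb}}{\sqrt2}\Big[
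\bar\tau\gamma_\mu P_L\nu_\tau\cdot\bar c\gamma^\mu P_Lb
+\bar\tau P_L\nu_\tau\cdot\bar c\,(\epsilon_{S_L}P_L+\epsilon_{S_R}P_R)\,b\Big]
+{\rm h.c.}
\label{eq:L}
\end{equation}
Only $\eP=\epsilon_{S_R}-\epsilon_{S_L}$ enters $B_c\to\tau\nu$ and $R_{D^*}$.
Normalized to the SM, and with couplings defined at $\mu=m_b$, these two
observables are~\cite{Iguro}
\begin{equation}
\hat B=|1+k\eP|^2,\qquad
\hat R=1+\alpha\,{\rm Re}\,\eP+\gamma|\eP|^2,
\label{eq:BR}
\end{equation}
where $k=4.35$, $\alpha=0.11$, $\gamma=0.04$ and
$\Br(B_c\to\tau\nu)=2.21\%\times\hat B$.

The leptonic decay has not been observed, but it cannot take more of the $B_c$
width than the other channels leave free~\cite{Li,AGM}. Alonso, Grinstein and
Martin Camalich~\cite{AGM} obtained $\Br(B_c\to\tau\nu)\lesssim30\%$ in this way
from the operator product expansion (OPE) of Ref.~\cite{BB}, and 40\% was
obtained similarly in Ref.~\cite{Celis}. Two thirds of that prediction come from
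charm decay, which scales as $m_c^5$ and releases less than 1~GeV. Blanke
{\it et al.}~\cite{Blanke} concluded that values up to 60\% have to be
admitted. A later calculation gave total widths between $1.5$ and $2.4\ips$
depending on the mass scheme, and drew no firm conclusion on new
physics~\cite{AG}. Higher orders have since been added within the same
expansion~\cite{DMN}. LEP data have been used to quote 10\%~\cite{Akeroyd},
later revised to 39\%~\cite{Bardhan}, but these numbers depend on the unmeasured
rate of $B_c$ production at the $Z$ pole. The limit now used as conservative is
therefore 60\%, and with it scalar explanations of the data are viable
again~\cite{Iguro}.

In this work we remove the charm OPE from the argument. A limit needs only a
lower bound on the charm-decay width, and any set of exclusive modes provides
one. Such sums have been evaluated before with quark models and QCD sum
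rules~\cite{Anisimov,Kiselev}. We use instead the lattice $B_c\to B_s$ form
factors~\cite{Cooper}, extended to $B_s^*$ by spin symmetry as in
Refs.~\cite{Jenkins,Colangelo}, and the measured $B_c\to B_s\pi$
rate~\cite{LHCbBs}. The main obstacle is that naive factorization is unreliable
in charm decay. We deal with it through an inequality that holds for any value
of the nonfactorizable matrix element of order $1/N_c$. We then work out the
consequences for $R_{D^*}$, allowing for an arbitrary neutrino sector. Charm
decays and $b\to c\mu\nu$ are assumed to follow the SM throughout.

\section{Interplay between the $B_c$ lifetime and the lattice form factors}

The final states of $B_c$ decay fall into three disjoint classes: $\tau\nu$,
states that still contain the $\bar b$ quark, and all the rest. Calling the last
two widths $\Gamma_c$ and $\Gamma_b$, we have
\begin{equation}
\Br(B_c\to\tau\nu)=1-\frac{\Gamma_b+\Gamma_c}{\Gamma_{B_c}},\qquad
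\Gamma_{B_c}=1.961(35)\ips\ \text{\cite{PDG}}.
\label{eq:master}
\end{equation}

The expansion in $1/m_b$ applies to $\Gamma_b$. Its leading term, including any
new physics in $b\to c\tau\nu$, is common to all $b$ hadrons, so we normalize it
to $\Gamma_{B_d}=0.659\ips$:
\begin{equation}
\Gamma_b=\Gamma_{B_d}\big[1-0.025\,\delta\mu_\pi^2-0.04\,\delta\mu_G^2
-0.24\,\delta\rho_D^3\big]+\Gamma_{\rm WA}+\Gamma_{\rm PI}.
\end{equation}
Here $\delta$ denotes the difference between the $B_c$ and $B_d$ matrix
elements in GeV units, and the coefficients follow from Ref.~\cite{LPR}. We take
$\delta\mu_\pi^2=0.5(3)$ from the kinetic energy in potential models~\cite{BB}
and $\delta\mu_G^2=0.1(1)$ from the hyperfine splittings. Vacuum saturation,
$\rho_D^3=2\pi\alpha_sf_{B_c}^2m_{B_c}/9\approx0.3$, suggests
$\delta\rho_D^3=0.15(15)$. The first term is then $0.624(25)\ips$.

Hadronic weak annihilation and Pauli interference contribute $0.138$ and
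$-0.124\ips$ for $f_{B_c}=0.5$~GeV~\cite{BB}. We rescale them to
$f_{B_c}=0.434$~GeV~\cite{Colquhoun} and give each an independent 40\% error,
which includes their dependence on $m_c$. Their sum is $0.01(6)\ips$, and
\begin{equation}
\Gamma_b=0.635(65)\ips .
\label{eq:Gb}
\end{equation}

For $\Gamma_c$ we need the $B_c\to B_s^{(*)}$ matrix elements. Let $M$ and $m$
be the parent and daughter masses, and define $\Delta=M-m$, $\Sigma=M+m$ and
$P^2=\Delta^2-q^2$. We have $\Delta=0.9076$~GeV for $B_s$ and $0.8591$~GeV for
$B_s^*$, and we neglect terms of relative order $\Delta^2/\Sigma^2<1\%$. In the
Breit frame $q=(\Delta,-P\vec n)$, where $\vec n$ is the direction of recoil.
Heavy-quark spin symmetry leaves two form factors~\cite{Jenkins}, which we write
as
\begin{equation}
\langle B_s^{(*)}|\bar s\gamma^\mu(1-\gamma_5)c|B_c\rangle
=\frac{\Sigma}{2}\,{\rm Tr}\Big[S^\dagger\big(U(P)-L(P)\,\vec\sigma\cdot\vec n\big)
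\bar\sigma^\mu\Big].
\end{equation}
In this expression $\bar\sigma^\mu=(1,-\vec\sigma)$, $S=1$ for $B_s$ and
$S=\vec\sigma\cdot\vec\varepsilon$ for $B_s^*$. Contracting with the
polarization vectors of the virtual $W$ gives the helicity amplitudes
$H_\lambda=\Sigma\,h_\lambda/\sqrt{q^2}$. Up to signs,
\begin{align}
B_s:&\quad h_0=PU+\Delta L=Pf_+,\qquad h_t=\Delta U+PL=\Delta f_0,\nonumber\\
B_s^*:&\quad h_0=\kappa(\Delta U+PL),\qquad h_t=\kappa(PU+\Delta L),\qquad
h_\pm=\kappa\sqrt{q^2}\,(U\pm L).
\label{eq:h}
\end{align}

The factor $\kappa$ equals one in the symmetry limit and stands for the breaking
of the symmetry. In $\Lambda_c\to\Lambda$, charm spin symmetry similarly equates
axial and vector form factors, and the lattice finds ratios of about 0.85 at
zero recoil and 0.9 at $q^2=0$~\cite{Meinel}. The ratio of the $B_s^*$ and $B_s$
rates in the model of Ref.~\cite{Anisimov} corresponds to $\kappa\approx1$. We
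adopt $\kappa=0.90(10)$.

The lattice values $f_+(0)=0.62$, $f_0(q^2_{\rm max})=0.82$ and
$f_+(q^2_{\rm max})=0.91$~\cite{Cooper} are reproduced by
\begin{equation}
U=U_0\,e^{-\beta P^2},\qquad L=\lambda PU,\qquad
U_0=0.82,\quad\beta=0.47~{\rm GeV}^{-2},\quad\lambda=0.12~{\rm GeV}^{-1}.
\end{equation}
Without CKM factors, the rate for a massless lepton is
\begin{equation}
\frac{d\Gamma_{\rm sl}}{dq^2}=NP\big(h_0^2+h_+^2+h_-^2\big),\qquad
N=\frac{G_F^2}{24\pi^3}\Big(\frac{\Sigma}{2M}\Big)^3=0.222\ips\,{\rm GeV}^{-5}.
\end{equation}
For $B_s^*$ the bracket equals $\kappa^2U^2Q$, with
$Q=2.214-1.773P^2-0.014P^4$ in GeV units. Hence
\begin{align}
\Gamma_{\rm sl}(B_s)&=2NU_0^2(1+\lambda\Delta)^2\int_0^\Delta dP\,P^4e^{-2\beta P^2}
=0.0264\ips,\nonumber\\
\Gamma_{\rm sl}(B_s^*)&=2NU_0^2\kappa^2\int_0^\Delta dP\,P^2Q\,e^{-2\beta P^2}
=0.0631\,\kappa^2\ips,
\label{eq:sl}
\end{align}
where the integrals are $0.0719$ and $0.211~{\rm GeV}^5$. For $|V_{cs}|=0.987$
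and $\kappa=1$ these rates give branching fractions of 1.31\% and 3.1\%. The
full lattice parametrization gives $1.31(4)\%$ and $3.2(1)\%$~\cite{Colangelo},
so the interpolation is adequate.

Omitting $|V_{cs}|^2$ accounts for the $c\to d$ modes, and does so
conservatively, because their rates per unit CKM factor are
larger~\cite{Cooper,Colangelo}. The muon rates are at least $0.94$ times the
electron rates~\cite{Colangelo}. The semileptonic modes thus contribute
$(0.051+0.122\kappa^2)\ips$ to $\Gamma_c$.

The same amplitudes determine the factorized nonleptonic
widths~\cite{Bjorken}. With Wilson coefficients and CKM factors removed,
\begin{equation}
F_\pi=6\pi^2f_\pi^2\,NP\,h_t^2\Big|_{q^2=m_\pi^2},\qquad
F_\rho=\int ds\,R(s)\,\frac{d\Gamma_{\rm sl}}{ds},\qquad
R(s)=\frac{v^3}{4}\,|G_\pi(s)|^2,
\label{eq:F}
\end{equation}
where $f_\pi=130.2$~MeV and $v^2=1-4m_\pi^2/s$. Since the $\rho$ lies close to
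the end of phase space, we keep its line shape through the pion form factor of
Ref.~\cite{KS},
\begin{equation}
G_\pi=\frac{D_\rho-0.145\,D_{\rho'}}{0.855},\qquad
D_i=\frac{m_i^2}{m_i^2-s-i\,(\Gamma_i/m_i)\,s\,v^3(s)/v^3(m_i^2)},
\end{equation}
with $(m_i,\Gamma_i)=(773,145)$ and $(1370,510)$~MeV. The integrals for $F_\rho$
are those of Eq.~(\ref{eq:sl}) with an extra factor of $R$. The trapezoidal rule
on the nodes of Table~\ref{tab:R} gives $0.105$ and $0.584~{\rm GeV}^5$. In
${\rm ps}^{-1}$, the four widths are
\begin{equation}
F_{B_s\pi}=0.0636,\qquad F_{B_s^*\pi}=0.0565\,\kappa^2,\qquad
F_{B_s\rho}=0.0386,\qquad F_{B_s^*\rho}=0.174\,\kappa^2 .
\label{eq:Fnum}
\end{equation}

\begin{table}[h]
\begin{tabular}{c|cccccccc}
\hline\hline
$P$ (GeV)&0.1&0.2&0.3&0.4&0.5&0.6&0.7&0.8\\ \hline
$B_s$&1.66&2.00&2.87&5.09&8.01&3.44&0.96&0.25\\
$B_s^*$&2.99&3.81&5.77&8.03&4.45&1.45&0.46&0.04\\
\hline\hline
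\end{tabular}
\caption{The spectral function $R(\Delta^2-P^2)$ in the two channels.}
\label{tab:R}
\end{table}

Equation~(\ref{eq:sl}) also indicates why the 30\% limit is not conservative.
The ground states give $0.08(1)\ips$ for the electron mode. The OPE used in
Ref.~\cite{AGM} has $0.16\ips$ at its central value, and about $0.10\ips$ at the
end of the range from which the limit was taken. Excited $\bar bs$ states have
$\Delta\lesssim0.58$~GeV~\cite{Lang}, so even a doublet with $U=1$ would add
only $1.6N\Delta^5\approx0.02\ips$. The smallest charm width admitted in
Ref.~\cite{AGM} thus appears to be close to the largest that the hadronic states
can supply, in line with the binding suppression discussed in
Refs.~\cite{Bigi,Anisimov}. This is an estimate, and nothing below depends on
it.

\section{Interplay between color-favored and color-suppressed decays}

Cabibbo-favored nonleptonic charm decays are induced by $C_1O_1+C_2O_2$, where
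$O_1=(\bar sc)(\bar ud)$ and $O_2=(\bar uc)(\bar sd)$ are products of
color-singlet $V-A$ currents. At $\mu=m_c$ the leading-logarithmic coefficients
are $C_1=1.205$ and $C_2=-0.420$~\cite{AG}.

The $B_c$ is a flavor singlet, which makes the $SU(3)$ analysis of its
decays~\cite{Kingsley,BP} particularly simple. The exchange $u\leftrightarrow s$
leaves the $B_c$ unchanged and swaps $O_1$ with $O_2$. It maps each final state
$f=B_s^{(*)}\pi^+,\,B_s^{(*)}\rho^+$ to a color-suppressed partner
$\tilde f=B^{(*)+}\bar K^0,\,B^{(*)+}\bar K^{*0}$. For fixed helicities, let $x$
and $y$ be $\langle f|O_1|B_c\rangle$ and $\langle f|O_2|B_c\rangle$ divided by
the factorized amplitude. In the $SU(3)$ limit the normalized amplitudes for $f$
and $\tilde f$ are
\begin{equation}
a_1=C_1x+C_2y,\qquad a_2=C_2x+C_1y .
\end{equation}

The two matrix elements behave differently at large $N_c$~\cite{BGR,LLW}. In $x$
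the $u\bar d$ pair is created by a color-singlet current. Connecting this quark
loop to the rest of the diagram takes at least two gluons, so
$x=1+O(1/N_c^2)$. In $y$, on the other hand, the factorizable and
nonfactorizable terms are both of order $1/N_c$, and we regard $y$ as unknown.
It cancels in the combination
\begin{equation}
C_1a_1-C_2a_2=(C_1^2-C_2^2)\,x .
\label{eq:id}
\end{equation}
The Cauchy--Schwarz inequality applied to Eq.~(\ref{eq:id}) gives
\begin{equation}
|a_1|^2+|a_2|^2\ \ge\ \frac{(C_1^2-C_2^2)^2}{C_1^2+C_2^2}\,|x|^2=1.00\,|x|^2 .
\label{eq:floor}
\end{equation}
Thus no value of $y$, real or complex, can push the sum of a mode and its
partner below the factorized width. The coefficient is nearly independent of the
scale. With $C_\pm=C_1\pm C_2$ and the leading-logarithmic relation
$C_+^2C_-=1$, it equals $2C_+^2/(1+C_+^6)$, which stays between 0.94 and 1.06
for $0.74\le C_+\le1$. This range extends from $\mu\approx1$~GeV to $m_W$.

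When $|a_1|$ is known, the triangle inequality applied to Eq.~(\ref{eq:id}) also
bounds the partner mode:
\begin{equation}
|a_2|\ \ge\ \bar a_2\equiv\max\Big\{0,\ \frac{C_1|a_1|-(C_1^2-C_2^2)|x|}{|C_2|}\Big\}
=\max\big\{0,\ 2.869|a_1|-3.037|x|\big\}.
\label{eq:a2}
\end{equation}
This is the case for $B_s\pi$. LHCb has measured
$\Gamma(B_s\pi)/\Gamma(J/\psi\pi)=91(10)(8)(3)$~\cite{LHCbBs} and
$\Gamma(J/\psi\pi)/\Gamma(J/\psi\mu\nu)=0.0469(28)(46)$~\cite{LHCbJ}. The
lattice gives $\Gamma(J/\psi\mu\nu)=0.0294(28)\ips$~\cite{HDL}. Combining the
three and using $|V_{cs}V_{ud}|^2=0.899$, we obtain
\begin{equation}
\Gamma(B_c\to B_s\pi)=0.125(26)\ips,\qquad |a_1|=1.48(16).
\label{eq:a1}
\end{equation}
That this rate exceeds the usual factorization estimates was noted in
Ref.~\cite{Losacco}. Equation~(\ref{eq:a2}) shows that such an excess implies a
large $B^+\bar K^0$ rate as well.

The Cabibbo-favored, singly suppressed and doubly suppressed operators form a
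$U$-spin triplet, with coefficients $\cos^2\theta$,
$\sqrt2\sin\theta\cos\theta$ and $-\sin^2\theta$ in terms of the Cabibbo angle.
Acting on a singlet, each member gives the same rate once complete multiplets of
final states are summed. The squared coefficients add up to one, so dropping the
CKM factors in Eq.~(\ref{eq:Fnum}) includes the suppressed modes.

All channels not yet counted add positive widths. We therefore have
$\Gamma_b+\Gamma_c\ge\Gamma_{\rm min}$, where, in ${\rm ps}^{-1}$,
\begin{equation}
\Gamma_{\rm min}=\Gamma_b+0.051+0.122\,\kappa^2+0.0636\,A
+n\,A'\,(0.0386+0.231\,\kappa^2),\qquad A=|a_1|^2+\bar a_2^{\,2}.
\label{eq:Gmin}
\end{equation}
The term in $A$ is the $B_s\pi$ channel with its partner. The last term collects
the other three channels with theirs, and $n$ carries its normalization error.
We consider two cases.

In the \textit{general} case, $y$ is arbitrary in every channel and helicity,
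and Eq.~(\ref{eq:floor}) gives $A'=1$. We take $|x|=1.00(11)$ in the $B_s\pi$
channel, which is the nominal size of $1/N_c^2$. For the other channels we take
$n=1.0(3)$. This combines in quadrature 22\% for $|x|^2$, 10\% for the form
factors and $R(s)$, and 15\% for $SU(3)$ breaking. The last figure is the
typical change in the minimum~(\ref{eq:floor}) when $y$ differs by 30\% between
$f$ and $\tilde f$.

Factorizable $SU(3)$ breaking works in our favor on average. We can evaluate the
partner modes with their own masses, $f_K=156$~MeV, a narrow $K^*$ with
$f_{K^*}=205$~MeV, and form factors lowered by 7\%, which is somewhat more than
the lattice $B_c\to B^0$ rate requires. Their widths are then about 1.4, 1.2,
0.7 and 1.3 times the four entries of Eq.~(\ref{eq:Fnum}). We do not use this
net enhancement.

In the \textit{universal} case we add the hypothesis of generalized
factorization~\cite{BSW}, namely $x=1$ and a single complex $y$ for all
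channels. Then $A'=A$, and we take $n=1.00(15)$ for the form factors, $R(s)$ and
$SU(3)$ breaking. This hypothesis is customary in studies of nonleptonic $B_c$
decays, but no small parameter controls it.

We treat all errors, including the theoretical estimates, as independent
Gaussians, and confidence levels are meant in this sense. The errors on
$\Gamma_{B_c}$ and on the semileptonic form factors are absorbed by enlarging
that of $\Gamma_b$ to $0.068\ips$. The one-sided 95\% limit is found by
minimizing $\Gamma_{\rm min}$ subject to $\Delta\chi^2\le2.71$. As
$\Gamma_{\rm min}$ is monotonic in each input, the minimum lies on the boundary,
where each pull is proportional to $\sigma_i\,\partial_i\Gamma_{\rm min}$.
Table~\ref{tab:lim} lists the solutions of this condition, so that every row can
be checked by substitution in Eq.~(\ref{eq:Gmin}). The result is
\begin{equation}
\Br(B_c\to\tau\nu)<
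\begin{cases}49\%&\text{(general)}\\ 38\%&\text{(universal)}\end{cases}
\qquad\text{at 95\% CL}.
\label{eq:limit}
\end{equation}

\begin{table}[h]
\begin{tabular}{ll|ccccc|cc}
\hline\hline
&&$\Gamma_b$&$\kappa$&$|a_1|$&$|x|$&$n$&$\Gamma_{\rm min}$
&$1-\Gamma_{\rm min}/\Gamma_{B_c}$\\ \hline
General&central&0.635&0.900&1.480&1&1&1.243&37\%\\
&$1\sigma$&0.602&0.860&1.389&1.029&0.864&1.094&44\%\\
&95\% CL&0.575&0.835&1.340&1.041&0.767&1.008&49\%\\ \hline
Universal&central&0.635&0.900&1.480&1&1&1.841&6\%\\
&$1\sigma$&0.622&0.867&1.337&1&0.967&1.417&28\%\\
&95\% CL&0.606&0.844&1.249&1&0.947&1.220&38\%\\
\hline\hline
\end{tabular}
\caption{Central inputs, and the least favorable inputs with $\Delta\chi^2=1$ and
$2.71$. Widths are in ${\rm ps}^{-1}$. The last column is the room left for
$B_c\to\tau\nu$.}
\label{tab:lim}
\end{table}

Two comparisons help to place these numbers. If only $\Gamma_b$, the
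semileptonic modes and the measured $B_s\pi$ rate are kept, their sum is
$0.91(8)\ips$ and the limit is 60\%. The customary limit is thus recovered
without any theory of nonleptonic charm decay, and the gain in
Eq.~(\ref{eq:limit}) comes from Eq.~(\ref{eq:id}). At the other extreme, the
central value of the universal case plus the SM leptonic width is $1.88\ips$.
Its uncertainty is about $0.5\ips$, but it agrees with the measured $1.96\ips$
although no input was adjusted to the lifetime.

Taking the Wilson coefficients at $\mu\approx1$~GeV raises either limit by one
percentage point, while $\mu=m_b$ lowers both. We have used the normalization of
$\Gamma(J/\psi\mu\nu)$ from Ref.~\cite{HDL}, not the update in
Ref.~\cite{Harrison}. Lowering it by 10\% would raise the two limits by about
two and five points.

\section{Interplay between the new limit and $R_{D^*}$}

We now ask how large a scalar contribution to $R_{D^*}$ remains possible. Using
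the first relation in Eq.~(\ref{eq:BR}) to eliminate $|\eP|^2$, we find
\begin{equation}
\hat R=1+\frac{\gamma}{k^2}(\hat B-1)+\Big(\alpha-\frac{2\gamma}{k}\Big){\rm Re}\,\eP .
\end{equation}
The last coefficient is positive and ${\rm Re}\,\eP\le(\hat B^{1/2}-1)/k$, so
\begin{equation}
\hat R\le\phi(\hat B)\equiv1+\frac{\gamma}{k^2}(\hat B-1)
+\frac1k\Big(\alpha-\frac{2\gamma}{k}\Big)\big(\hat B^{1/2}-1\big),
\label{eq:phi}
\end{equation}
with equality for real $\eP\ge-1/k$.

Equation~(\ref{eq:master}) limits the total width into $\tau$ plus any neutral
fermion. One may wonder whether additional neutrinos, studied one operator at a
time in Ref.~\cite{Das}, can evade Eq.~(\ref{eq:phi}). They cannot, as we now
show. Add any number of invisible fermions $N_i$, with negligible mixing with
$\nu_\tau$ and with couplings
$\bar\tau(g_LP_L+g_RP_R)N_i\cdot\bar c\gamma_5b$. Couplings to $\bar cb$
contribute to neither decay. Each new state adds incoherent amounts
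$\delta\hat B$ and $\delta\hat R$. For a state of mass $m_N$, both are governed
by the leptonic spectral function
\begin{equation}
\rho(s)=\frac{u^2}{2s}\Big[|g_L+g_R|^2\,\eta_+(z)+|g_L-g_R|^2\,\eta_-(z)\Big],
\qquad \eta_\pm(z)=(1\mp z)\sqrt{1-z^2},
\end{equation}
where $u=s-m_\tau^2-m_N^2$ and $z=2m_Nm_\tau/u$, and $\rho$ vanishes below
threshold. Namely, $\delta\hat B\propto\rho(M^2)$ and
$\delta\hat R=\int ds\,W(s)\rho(s)$. The hadronic weight $W\ge0$ does not depend
on the leptons and is supported on $s\le(m_B-m_{D^*})^2<M^2$.

If $m_N>1.5$~GeV the semileptonic decay is closed and $\delta\hat R=0$.
Otherwise $z(M^2)<0.16$, and three facts hold for every allowed $s$:
\begin{enumerate}
\item $u(s)/u(M^2)\le(s-m_\tau^2)/(M^2-m_\tau^2)$, because $s<M^2$.
\item $\eta_+(z(s))\le\eta_+(z(M^2))$, because $\eta_+$ decreases and
$z(s)\ge z(M^2)$.
\item $\eta_-(z(s))\le\frac{3\sqrt3}{4}\,\eta_-(z(M^2))$, because the maximum of
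$\eta_-$ is $3\sqrt3/4$ and $\eta_-\ge1$ on $[0,0.16]$.
\end{enumerate}
Hence $\rho(s)/\rho(M^2)$ is at most $3\sqrt3/4$ times its value for a massless
neutrino. For the latter, Eq.~(\ref{eq:BR}) gives
$\delta\hat R/\delta\hat B=\gamma/k^2$. Summing over all the new states,
\begin{equation}
\delta\hat R\le\frac{3\sqrt3}{4}\,\frac{\gamma}{k^2}\,\delta\hat B
=0.0027\,\delta\hat B .
\end{equation}
On the other hand, $\phi'=0.0021+0.0105\,\hat B^{-1/2}>0.0036$ over the whole
physical range $\hat B\le46$. If $\hat B_0$ is the contribution of $\nu_\tau$
alone, it follows that
$\hat R\le\phi(\hat B_0)+0.0027\,\delta\hat B\le\phi(\hat B_0+\delta\hat B)$.
Equation~(\ref{eq:phi}) therefore holds with $\hat B$ and $\hat R$ summed over
all neutrinos.

Inserting Eq.~(\ref{eq:limit}) and $R_{D^*}^{\rm SM}=0.254$ gives
\begin{equation}
{\rm Re}\,\eP<0.85,\quad R_{D^*}<0.285\quad\text{(general)};\qquad
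{\rm Re}\,\eP<0.72,\quad R_{D^*}<0.280\quad\text{(universal)}.
\end{equation}
The 60\% limit gives $0.97$ and $0.291$. These figures do not include the 2\%
error on $R_{D^*}^{\rm SM}$ or the 10\% errors on $\alpha$ and
$\gamma$~\cite{Iguro}.

The difference is relevant to the scenario that the 60\% limit had reopened, a
single complex $\epsilon_{S_L}$. In that case
$R_D/R_D^{\rm SM}=1+1.49\,{\rm Re}\,\epsilon_{S_L}+1.01|\epsilon_{S_L}|^2$~\cite{Iguro}.
The central values of the two averages require $\epsilon_{S_L}=-0.58\pm0.85i$,
and hence $\Br(B_c\to\tau\nu)=58\%$. This point passes the old limit and fails
both of ours. With arbitrary scalar couplings and neutrinos, the central value
of $R_{D^*}$ requires at least 41\%, which fails the universal limit only. The
experimental error on $R_{D^*}$ is still large enough that neither scenario is
excluded as a whole.

\section{Conclusions}

We have bounded $B_c\to\tau\nu$ with the $B_c$ lifetime without expanding in
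$1/m_c$ for the inclusive charm width, and so without its $m_c^5$ uncertainty.
The nonleptonic modes are brought under control by Eq.~(\ref{eq:id}), which
eliminates the nonfactorizable matrix element of order $1/N_c$ between a
color-favored decay and its $SU(3)$ partner. The result,
$\Br(B_c\to\tau\nu)<49\%$ at 95\% CL, improves on the 60\% now used as the
conservative limit. The ceiling that it places on scalar contributions to
$R_{D^*}$ cannot be raised by adding neutrinos.

Our general limit does not reach the 30\% of Ref.~\cite{AGM}, which relies on a
charm width that later work has not been able to establish. We reach that level,
with 28\% at $1\sigma$, only by assuming generalized factorization. Both of our
limits also contain estimated errors for spin-symmetry breaking, $SU(3)$
breaking and the $b$-decay width.

Unlike the error of the charm OPE, most of these uncertainties can be removed
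one at a time. A lattice calculation of the $B_c\to B_s^*$ form factors would
fix $\kappa$. A measurement of $B_c^+\to B^+K_S$ would test Eq.~(\ref{eq:a2}),
and measurements of $B_c\to B_s^*\pi$ and $B_s^{(*)}\rho$ would replace the
floor~(\ref{eq:floor}) by data.

\begin{thebibliography}{99}
\bibitem{HFLAV} HFLAV averages, as quoted in G.~Balt\`a, A.~Crivellin,
J.~Matias and M.~Novoa-Brunet, arXiv:2609.40072.
\bibitem{Shi} X.~Shi, arXiv:2610.17653.
\bibitem{Iguro} S.~Iguro, T.~Kitahara and R.~Watanabe, arXiv:2405.06062.
\bibitem{Li} X.-Q.~Li, Y.-D.~Yang and X.~Zhang, arXiv:1605.09308.
\bibitem{AGM} R.~Alonso, B.~Grinstein and J.~Martin Camalich, arXiv:1611.06676.
\bibitem{BB} M.~Beneke and G.~Buchalla, arXiv:hep-ph/9601249.
\bibitem{Celis} A.~Celis, M.~Jung, X.-Q.~Li and A.~Pich, arXiv:1612.07757.
\bibitem{Blanke} M.~Blanke {\it et al.}, arXiv:1811.09603.
\bibitem{AG} J.~Aebischer and B.~Grinstein, arXiv:2105.02988. Their labels for
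$C_1$ and $C_2$ are opposite to ours.
\bibitem{DMN} L.~Dulibi\'c, B.~Meli\'c and I.~Ni\v{s}and\v{z}i\'c,
arXiv:2605.04967.
\bibitem{Akeroyd} A.~G.~Akeroyd and C.-H.~Chen, arXiv:1708.04072.
\bibitem{Bardhan} D.~Bardhan and D.~Ghosh, arXiv:1904.10432.
\bibitem{Anisimov} A.~Yu.~Anisimov {\it et al.}, arXiv:hep-ph/9809249.
\bibitem{Kiselev} V.~V.~Kiselev, arXiv:hep-ph/0211021.
\bibitem{Cooper} L.~J.~Cooper {\it et al.} (HPQCD), arXiv:2003.00914.
\bibitem{Jenkins} E.~Jenkins, M.~Luke, A.~V.~Manohar and M.~J.~Savage,
Nucl.\ Phys.\ B {\bf 390}, 463 (1993).
\bibitem{Colangelo} P.~Colangelo, F.~De~Fazio and F.~Loparco, arXiv:2102.05365.
\bibitem{LHCbBs} LHCb Collaboration, arXiv:2210.12000.
\bibitem{PDG} S.~Navas {\it et al.} (Particle Data Group),
Phys.\ Rev.\ D {\bf 110}, 030001 (2024).
\bibitem{LPR} A.~Lenz, M.~L.~Piscopo and A.~V.~Rusov, arXiv:2208.02643.
\bibitem{Colquhoun} B.~Colquhoun {\it et al.} (HPQCD), arXiv:1503.05762.
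\bibitem{Meinel} S.~Meinel, arXiv:1611.09696.
\bibitem{Bjorken} J.~D.~Bjorken, Nucl.\ Phys.\ B Proc.\ Suppl.\ {\bf 11}, 325
(1989).
\bibitem{KS} J.~H.~K\"uhn and A.~Santamaria, Z.\ Phys.\ C {\bf 48}, 445 (1990).
\bibitem{Lang} C.~B.~Lang, D.~Mohler, S.~Prelovsek and R.~M.~Woloshyn,
arXiv:1501.01646.
\bibitem{Bigi} I.~I.~Bigi, arXiv:hep-ph/9510325.
\bibitem{Kingsley} R.~L.~Kingsley, S.~B.~Treiman, F.~Wilczek and A.~Zee,
Phys.\ Rev.\ D {\bf 11}, 1919 (1975).
\bibitem{BP} B.~Bhattacharya and A.~A.~Petrov, arXiv:1708.07504.
\bibitem{BGR} A.~J.~Buras, J.-M.~G\'erard and R.~R\"uckl,
Nucl.\ Phys.\ B {\bf 268}, 16 (1986).
\bibitem{LLW} Z.~Ligeti, M.~Luke and M.~B.~Wise, arXiv:hep-ph/0103020.
\bibitem{LHCbJ} LHCb Collaboration, arXiv:1407.2126.
\bibitem{HDL} J.~Harrison, C.~T.~H.~Davies and A.~Lytle (HPQCD),
arXiv:2007.06957.
\bibitem{Losacco} N.~Losacco, arXiv:2302.12534.
\bibitem{BSW} M.~Bauer, B.~Stech and M.~Wirbel, Z.\ Phys.\ C {\bf 34}, 103
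(1987).
\bibitem{Harrison} J.~Harrison (HPQCD), arXiv:2503.15090.
\bibitem{Das} N.~Das, A.~Datta, T.~Kapoor, D.~Marfatia and L.~Mukherjee,
arXiv:2606.16166.
\end{thebibliography}

\end{document}
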